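\documentclass[prl,aps,amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Gop}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\im}{{\rm i}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Real}{{\rm Re}\,}

\begin{document}

\title{Exact disorder scaling of the steady state of a dissipative Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bath which converts neighboring singlets into triplets drives a Heisenberg chain to a Dicke state, and simulations of ten spins have found this state to be very sensitive to random fields. Here we determine this sensitivity exactly for long chains, at any ratio of exchange to dissipation. We prove that, when the disorder strength $W$ scales with the length $L$ as $L^{-2}$, the steady state converges to a pure coherent state of magnons. Its fidelity with the Dicke state follows a closed-form scaling function which falls from one to zero. The variance of the local magnetization is of order $W^2L^3$ and has an explicit distribution. We also show that the clean chain relaxes in a time $O(L^{12/5})$ from any initial state.
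\end{abstract}

\maketitle

{\it Introduction.} A suitably designed bath can prepare an entangled many-body state and keep it stationary \cite{Diehl,Kraus}. A basic example, realized with trapped ions \cite{Schindler}, locks the phases of neighboring spins and produces a Dicke state. The usefulness of such a scheme depends on how large a static imperfection it can tolerate.

Xu, Guo, and Poletti \cite{XGP} studied this bath acting on an $XXZ$ chain in a random field. They proved that the Dicke state is stationary at the clean isotropic point. For $L=10$ they found numerically that weak disorder has its largest effect there, as measured by the variance of the local magnetization. Further studies of the model are also numerical \cite{Vakulchyk,XuPoletti}. More is known for the related protocols based on measurement and feedback, whose fragility to noise was observed in Ref.~\cite{Hauser} and whose cooling dynamics was analyzed in Refs.~\cite{Dorstel1,Feldmeier}. The closest exact results are those of D\"orstel {\it et al.} \cite{Dorstel1,Dorstel2}. They showed that the equations for the two-spin singlet projectors close, and obtained a relaxation time of order $L^2$ and the response to Markovian single-spin errors. This closure is lost in the presence of coherent exchange, whose effect at finite singlet density is left open in Ref.~\cite{Dorstel2}. To our knowledge, neither the size dependence of the sensitivity to static disorder nor the resulting steady state has been derived.

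In this work we obtain both, for the isotropic model of Ref.~\cite{XGP} with arbitrary exchange $J$ and dissipation rate $\gamma$. For fields uniformly distributed in $[-W,W]$, the disorder-averaged fidelity with the Dicke state obeys
\begin{align}
\bar{\mathcal F}\to\frac{\Lambda}{\sqrt{\cosh\Lambda-\cos\Lambda}},\qquad
\Lambda^4=\frac{8W^2L^4}{3(\gamma^2+4J^2)}, \label{eq:main}
\end{align}
as $L\to\infty$ at fixed $\Lambda$. We first analyze the clean chain and prove an inequality which controls the exchange at any density of magnons. We then use it to show that disorder cannot trap the chain far from the Dicke state, and finally we identify the steady state.

{\it Model.} We set $\hbar=1$ and consider an open chain of even length at zero total magnetization,
\begin{align}
\Lop[\rho]&=-\im[H,\rho]+\gamma\sum_{l=1}^{L-1}\Big(V_l\rho V_l^\dagger-\tfrac12\{V_l^\dagger V_l,\rho\}\Big),\nonumber\\
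H&=J\sum_{l=1}^{L-1}\bs_l\cdot\bs_{l+1}+z_h,\qquad z_u\equiv\sum_l u_l\sigma^z_l,
\end{align}
with $V_l=(\sigma^+_l+\sigma^+_{l+1})(\sigma^-_l-\sigma^-_{l+1})$. The real number $J$ and the rate $\gamma>0$ are fixed. We write $\Lop_0$ for the case $h=0$, and $\Lop^\dagger$ for the generator acting on observables.

Let $P_{ab}=(1-\bs_a\cdot\bs_b)/4$ be the singlet projector, $P_l=P_{l,l+1}$, and $E=\sum_lP_l$. Then
\begin{align}
V_l=(\sigma^z_l-\sigma^z_{l+1})P_l,\qquad V_l^\dagger V_l=4P_l,
\end{align}
and $V_l+V_l^\dagger=\sigma^z_l-\sigma^z_{l+1}$. A uniform field has no effect, so we take $\sum_lh_l=0$ and define $v_l=\sum_{j\le l}h_j$, with $v_0=v_L=0$. Up to a constant,
\begin{align}
H=-4JE+z_h,\qquad z_h=\sum_lv_l(V_l+V_l^\dagger). \label{eq:span}
\end{align}
The disorder thus lies in the span of the jump operators, a property familiar from noisy metrology \cite{metrology}.

For total spin $S$ we call $m=L/2-S$ the magnon number, or level. The Dicke state is the only state with $m=0$. We will use
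\begin{align}
Q=\sum_{a<b}P_{ab}=\tfrac12m(L+1-m),\qquad \mu=1+Q/L,
\end{align}
where $\mu$ is comparable to $1+m$.

Each vector of level $m$ is obtained by lowering a unique highest-weight vector with $m$ down spins. We identify the two, up to a sign $(-1)^m$, which leaves every $P_{ab}$ unchanged. By the Wigner-Eckart theorem, the $z$ component of a vector operator $\mathbf X$ changes $m$ by $\pm1$, and its part which lowers $m$ becomes
\begin{align}
\kappa\,(X^x+\im X^y)/2,\qquad \kappa^2=(2S+2)/(2S+1). \label{eq:WE}
\end{align}
Regarding down spins as bosons \cite{HP} then embeds our sector isometrically in a Fock space, with the Dicke state as vacuum. The annihilation operators act as $\hat b_k=\sum_le_k(l)\sigma^+_l$, where $1\le k<L$ and
\begin{align}
e_k(l)=\sqrt{\tfrac2L}\cos\tfrac{\pi k(l-1/2)}{L},\qquad \epsilon_k=4\sin^2\tfrac{\pi k}{2L}.
\end{align}
The mode $k=0$ is empty. Equation (\ref{eq:WE}) also shows that $z_u$ has norm $O(\sqrt\mu\,\|u\|_2)$ on level $m$.

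We write $O[\xi]=\langle\xi|O|\xi\rangle$. Mixed states are purified, so that inequalities for vectors apply to them. The symbol $\lesssim$ hides constants independent of $L$, and $C,c_0$ are positive constants of this kind. Operators which change $m$ by a bounded amount are estimated level by level, using that $\mu$ is comparable on nearby levels.

{\it Nondisordered case.} We start with three identities. A jump replaces a singlet by a triplet and leaves the total spin of the other sites unchanged. The Clebsch-Gordan coefficients therefore give $V_l^\dagger f(m)V_l=4P_l(f+\Gop f)$, with
\begin{align}
\Gop f=\frac{(S+1)f(m-1)+Sf(m+1)}{2S+1}-f(m).
\end{align}
Hence $\Lop_0^\dagger f=4\gamma E\,\Gop f$, and in particular $\Lop_0^\dagger Q=-4\gamma E$. A step of this walk changes $\mu$ by less than one, with mean $-1/L$ and second moment $(S^2+S+1)/L^2$. As $\mu\lesssim L$, Taylor's formula yields $|\Gop\mu^\nu|\lesssim\mu^{\nu-2}$ for any fixed $\nu$, and
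\begin{align}
\Gop\ln\mu\le-c_0\mu^{-2},\quad \Gop\mu^\nu\le-c_0\mu^{\nu-2}\quad(0<\nu<1). \label{eq:concave}
\end{align}

Next, $z_u-\tfrac12(u_l-u_{l+1})(V_l+V_l^\dagger)$ commutes with $V_l$ and $P_l$. Together with $V_l^2=V_l^\dagger fP_l=0$, this gives
\begin{align}
\Lop_0^\dagger(fz_u)&=f\Lop_0^\dagger z_u+4\gamma\sum_lP_l(\Gop f)z_uP_l, \label{eq:linear}\\
\Lop_0^\dagger z_u&=\sum_l(u_{l+1}-u_l)\big[(\gamma-2\im J)V_l+{\rm H.c.}\big].\nonumber
\end{align}
Last, for Hermitian $B$ and real $\chi(m)$, commuting $\chi$ through the jump operators gives
\begin{align}
&\Lop_0^\dagger(\chi B\chi)-\chi(\Lop_0^\dagger B)\chi=\gamma\sum_l\Big\{[V_l^\dagger,\chi]B[\chi,V_l]\nonumber\\
&\quad+\big(4P_l(\Gop\chi)B\chi+[V_l^\dagger,\chi][B,V_l]\chi+{\rm H.c.}\big)\Big\}. \label{eq:cut}
\end{align}

To treat the boundaries we unfold the chain into a ring of $2L$ sites, on which $x$ and $1-x$ label the same spin. We set $P_{xy}=0$ when the two spins coincide, and define
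\begin{align}
Y_d=\frac1d\sum_xP_{x,x+d},\qquad 1\le d\le L.
\end{align}
Let $\Pi_{abc}$ project three spins on total spin $1/2$. On this subspace the three singlet projectors correspond to vectors at $120^\circ$. Hence $\Pi_{abc}\le2(P_{ab}+P_{bc})$, and we have the triangle inequality $\|P_{ac}\xi\|\le\|P_{ab}\xi\|+\|P_{bc}\xi\|$, of the kind used for the ferromagnet in Ref.~\cite{CGS}. It follows that
\begin{align}
Y_d\le2dE,\qquad dY_d\lesssim Q/L,\qquad Q\le\sum_ddY_d. \label{eq:simple}
\end{align}

The first of these bounds is too weak for our purposes, but it improves in states which evolve slowly. We claim that there are operators $B_d$, commuting with $m$, such that for every vector $\xi$
\begin{gather}
0\le B_d\lesssim Q/L,\qquad \sum_l\|[V_l,B_d]\xi\|^2\lesssim E[\xi], \label{eq:B}\\
\mathcal Y\equiv\max_d\frac{Y_d[\xi]}{d^{2/5}}\lesssim E[\xi]+L^{3/5}\max_d\big|(\Lop_0^\dagger B_d)[\xi]\big|. \label{eq:key}
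\end{gather}
The reason is that the bath damps a smooth spin texture, while the exchange can sustain it only through terms of higher order in its amplitude. We exploit this one scale at a time, as in the regularity theory of harmonic map flows \cite{Struwe}. The proof has five steps. Within it, constants do not depend on the large integer $N$ chosen at the end, unless they carry a subscript $N$.

(i) Let $\bj_{ab}=\bs_a\times\bs_b$ for different spins and $\bj_{ab}=0$ otherwise, and let $\bT_{abc}=\bj_{ab}+\bj_{bc}+\bj_{ca}$. A transposition of the three spins reverses the sign of $\bT$. Since they have no totally antisymmetric state, $\bT=\Pi\bT\Pi$. We denote the Hermitian part by Re. The operator $\Real\bs_x\cdot\bj_{ab}$ is totally antisymmetric in $x,a,b$, so that for any $x$
\begin{align}
|(\Real\bs_x\cdot\bT_{abc})[\eta]|\lesssim\|\Pi_{abc}\eta\|^2. \label{eq:T1}
\end{align}
The operator $\Theta=\Real(\bs_x-\bs_y)\cdot\bT_{abc}$ obeys a better bound. If the five spins are distinct,
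\begin{align}
|\Theta[\eta]|\lesssim\|\Pi_{abc}\eta\|\big(\|P_{xy}P_{ab}\eta\|+\|P_{xy}P_{bc}\eta\|\big), \label{eq:T2}
\end{align}
because $\bs_x-\bs_y$ only connects the singlet of $x,y$ with the triplet. If $x=a$ and $y=c$, then $\Theta=0$.

If $x=a$ and the four spins are distinct, Eq.~(\ref{eq:T2}) holds with only its second term. Indeed, $\Theta$ is then rotation invariant and odd under all transpositions of the four spins. By Schur's lemma it vanishes at total spin $1$ and $2$, whose permutation representations are not equivalent to their products with the sign. The subspace of spin $0$ lies in the range of $\Pi_{abc}$, and there $\Theta$ only connects $P_{xy}=P_{bc}=1$ with $P_{xy}=P_{bc}=0$. The case $y=c$ is analogous.

(ii) We set $B_d=0$ for $d$ below a constant $d_0(N)$. For larger $d$ let $r=\lceil d/N\rceil$, and take centers $i=1,1+d,1+2d,\dots\le L$. To each center we attach the window $\omega(x)=\sum_{x'}{\rm sech}[(x-x')/d]$, summed over all integers $x'$ which label spin $i$. It satisfies $\omega\lesssim1$, and its first two differences are $O(\omega/d)$ and $O(\omega/d^2)$. Moreover $\sum_i\omega(x)^{3/8}\lesssim1$. For one window define
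\begin{align}
X&=\sum_{x<y}g(x,y)P_{xy},\qquad K_j=\sum_x\omega(x)P_{x,x+j},\nonumber\\
g(x,y)&=r^{-4}(r-|x-y|)_+^2\,[\omega(x)+\omega(y)],
\end{align}
where $x$ runs over the ring and $y$ over the integers. Averaging the triangle inequality over intermediate sites gives
\begin{align}
K_j\lesssim rX\quad(j\le4r),\qquad X\lesssim r^{-2}\sum_{j\le r}K_j\lesssim rK_1. \label{eq:compare}
\end{align}
For $x<y$, the second differences $\nabla_x^2g$ and $\nabla_y^2g$ both equal $g_2(y-x)\omega(x)[1+O(1/N)]$. Here $g_2(j)$ is comparable to $r^{-4}$ for $j\le r$ and vanishes beyond.

The dissipator maps $P_{xy}$ to $\gamma(\nabla_x^2+\nabla_y^2)P_{xy}$, except for an additional bounded combination of nearby $P_l$ when the two spins are equal or adjacent. This is the closure of Refs.~\cite{Dorstel1,Dorstel2}, and here it follows from the case $f=1$ of the computation leading to Eq.~(\ref{eq:linear}), applied to each spin component, and from $V_l^\dagger P_lV_l=0$. Summing by parts, for large $N$ we find
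\begin{align}
r^2\Lop_0^\dagger X\ge c_0X-CK_1-4\im Jr^2[E,X]. \label{eq:growth}
\end{align}

We also need two commutator bounds. On the original chain, $X$ has coefficients $O(\omega/r^2)$ of range $r$, with first differences $O(\omega/r^3)$. Cauchy-Schwarz then gives, for $|b-b'|<2r$,
\begin{align}
\|[X,P_{bb'}]\eta\|^2\lesssim\frac{\omega(b)^2}{r^3}\sum_{|c-b|\le3r}\|\Pi_{bb'c}\eta\|^2. \label{eq:commP}
\end{align}
To estimate $[X,V_l]$, we separate from $X$ the part symmetric in $l,l+1$. It commutes with $P_l$ and contributes $O(\omega/r)\|P_l\eta\|$. The remainder has coefficients $O(\omega/r^3)$ and contributes $O(\omega/r^3)\sum_c\|\Pi_{l,l+1,c}\eta\|$. By Eq.~(\ref{eq:compare}),
\begin{align}
\sum_l\omega(l)^{-1}\|[X,V_l]\eta\|^2\lesssim r^{-2}K_1[\eta]. \label{eq:commV}
\end{align}
From now on $\eta=R_s\xi$, with $R_s=(X+s)^{-1}$ and $s\ge1/N$. We have $s\|V_l\eta\|\le\|V_l\xi\|+\|[X,V_l]\eta\|$, so Eq.~(\ref{eq:commV}) implies $K_1[\eta]\lesssim s^{-2}K_1[\xi]$ if $d_0$ is large.

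(iii) We now bound the exchange term. For distinct spins, $\im[P_{ab},P_{ac}]=-\bs_c\cdot\bj_{ab}/8$. Two summations by parts give
\begin{align}
\im[E,X]=-\frac18\sum_{x<y}\Real\big[(\nabla_y^2g)\bs_x-(\nabla_x^2g)\bs_y\big]\cdot\mathbf A_{xy}, \label{eq:flux}
\end{align}
where $\mathbf A_{xy}=\sum_{l=x}^{y-1}\bj_{l,l+1}-\bj_{xy}$. This is the area of a polygon, which we cut into triangles as in Young's integration \cite{Young}:
\begin{align}
\mathbf A_{xy}=\sum_{\lambda=1,2,4,\dots}\frac1{2\lambda}\sum_{x<b<y}\bT_{[b-\lambda],b,[b+\lambda]}. \label{eq:area}
\end{align}
Here $[a]$ is the point of the interval $[x,y]$ closest to $a$. To verify Eq.~(\ref{eq:area}), note that its terms are the successive differences of $\lambda^{-1}\sum_a\bj_{[a],[a+\lambda]}$. All terms with $\lambda\ge r$ contain the same triangles, so for an upper bound it suffices to keep $\lambda<2r$.

For given $b$ and $\lambda$ define
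\begin{align}
p^2=\sum_\pm\Big(\|P_{b,b\pm\lambda}\eta\|^2+\frac1\lambda\sum_{j\le\lambda}\|P_{b,b\pm j}\eta\|^2\Big).
\end{align}
Let $U^2$ be the same expression with $P\eta$ replaced by $(X+s)P\eta$, and $p_0^2$ the same with $\eta$ replaced by $\xi$. Note that $p\le U/s$. In the following estimates, sums over $x,y$ are restricted to $x<b<y\le x+r$, and $\omega=\omega(b)$. For the triangles of Eq.~(\ref{eq:area}) and for $P=P_{b,b\pm\lambda}$ we have
\begin{align}
r^{-2}\sum_{x,y}\|\Pi\eta\|^2&\lesssim p^2,\nonumber\\
r^{-2}\sum_{x,y}\|P_{xy}P\eta\|^2&\lesssim\omega^{-1}X[P\eta]\le\omega^{-1}pU.
\end{align}
We apply Eq.~(\ref{eq:T2}) and Cauchy-Schwarz to the leading part of Eq.~(\ref{eq:flux}), which is proportional to $\bs_x-\bs_y$. We use Eq.~(\ref{eq:T1}) for the $O(1/N)$ correction, and for the fraction $O(1/r)$ of pairs $x,y$ in which unfolding makes spins coincide. Taking $r\ge N$, we obtain
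\begin{align}
r^2\big|[E,X][\eta]\big|\lesssim\sum_{\lambda<2r}\frac1\lambda\sum_b\Big(\omega^{1/2}p^{3/2}U^{1/2}+\frac{\omega p^2}{N}\Big). \label{eq:flux2}
\end{align}

(iv) Let $\varepsilon=\delta(\lambda/r)^{5/4}$. The weighted mean inequality and $p\le U/s$ give
\begin{align}
\omega^{1/2}p^{3/2}U^{1/2}&\le\varepsilon\omega p^2+\phi(s)U^2,\nonumber\\
\phi(s)&=\min\{\varepsilon^{-3}\omega^{-1},\ \omega^{1/2}s^{-3/2}\}.
\end{align}
By Eq.~(\ref{eq:compare}), $\sum_b\omega p^2\lesssim rX[\eta]$. The terms containing $\varepsilon\omega p^2$ therefore add up to $O(\delta)X[\eta]$, and we fix $\delta$ so small that the term $c_0X$ in Eq.~(\ref{eq:growth}) absorbs them.

Since $(X+s)P\eta=P\xi+[X,P]\eta$, we can replace $U^2$ by $2p_0^2$. By Eqs.~(\ref{eq:compare}) and (\ref{eq:commP}) the total error is at most $C_NX[\eta]/r$, which is absorbed as well if $d_0$ is large.

We now define
\begin{align}
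f(X)=\int_{1/N}^\infty\!ds\,s^{3/8}\big(s^{-1}-R_s\big),\quad B_d=r\sum_if(X),
\end{align}
where the sum runs over the windows. The product rule for a Lindbladian gives
\begin{align}
-\Lop_0^\dagger R_s=R_s(\Lop_0^\dagger X)R_s-\gamma\sum_lR_s[X,V_l]^\dagger R_s[X,V_l]R_s,\nonumber
\end{align}
and Eq.~(\ref{eq:commV}) bounds the expectation of the last term by $C_N(rs)^{-2}K_1[\xi]$. The integrals over $s\ge1/N$ satisfy
\begin{align}
\int ds\,s^{3/8}XR_s^2&\ge N^{-3/8}\frac{NX}{1+NX},\nonumber\\
\int ds\,s^{3/8}\Big(\phi(s)+\frac{\omega}{Ns^2}\Big)&\lesssim\Big(\frac r\lambda\Big)^{5/16}\omega^{3/8},
\end{align}
where the second follows by splitting the range at $s=\varepsilon^2\omega$. Collecting these estimates,
\begin{align}
&N^{-3/8}\frac{NX}{1+NX}[\xi]\le Cr^2(\Lop_0^\dagger f(X))[\xi]+C_NK_1[\xi]\nonumber\\
&\qquad+C\sum_{\lambda<2r}\Big(\frac r\lambda\Big)^{5/16}\frac1\lambda\sum_b\omega^{3/8}p_0^2. \label{eq:window}
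\end{align}

(v) Consider the part of $Y_d$ with $x$ within distance $d$ of a site labeling spin $i$. It is bounded by $C$. It is also bounded by $CNX$, as one sees by dividing the distance $d$ into at most $N$ steps of length at most $r$ and using Eq.~(\ref{eq:compare}). The function $t/(1+t)$ is operator monotone, so this part is bounded by $CNX/(1+NX)$.

We sum Eq.~(\ref{eq:window}) over the windows and use $\lambda^{-1}\sum_bp_0^2\lesssim\lambda^{2/5}\mathcal Y$. Since $5/16<2/5$, the sum over $\lambda$ is dominated by its largest scale, and
\begin{align}
Y_d[\xi]\le CN^{\frac38-\frac25}d^{2/5}\mathcal Y+C_N\big(E[\xi]+r|(\Lop_0^\dagger B_d)[\xi]|\big).\nonumber
\end{align}
We fix $N$ so that $CN^{-1/40}\le1/2$. For $d<d_0$ we use $Y_d\le2dE$, and Eq.~(\ref{eq:key}) follows.

The first property in Eq.~(\ref{eq:B}) is a consequence of $f(X)\le C_NX$ and Eq.~(\ref{eq:simple}). For the second we write $[V_l,f(X)]=\int ds\,s^{3/8}R_s[V_l,X]R_s$. We apply Cauchy-Schwarz to the sum over windows with weights $\omega(l)$, and then use Eq.~(\ref{eq:commV}) and $K_1[\eta]\lesssim s^{-2}K_1[\xi]$. This completes the proof.

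As a first application, we apply Eq.~(\ref{eq:key}) to $\int_0^T\rho(t)\,dt$ for the clean evolution. Because $\av Q$ decreases at the rate $4\gamma\av E$, the right-hand side is $O(\av Q_0)$. Equation (\ref{eq:simple}) then gives $T\av Q_T\lesssim L^{12/5}\av Q_0$. Iterating,
\begin{align}
\av Q_t\le2\av Q_0\,e^{-c_0t/L^{12/5}}
\end{align}
for every initial state and every $J$. The bounds (\ref{eq:simple}) alone would give the exponent $3$.

{\it Disordered case.} We consider any sequence of fields such that, for a constant $A$,
\begin{align}
\|v\|_2\le A/L,\qquad |v_i-v_j|\le AL^{-2}|i-j|^{1/2}\ln L. \label{eq:hyp}
\end{align}
Let $|\alpha\rangle$ be the normalized magnon coherent state with amplitudes
\begin{align}
\alpha_k=\frac{-\im\sum_le_k(l)h_l}{\Gamma_k},\qquad \Gamma_k=(\gamma-2\im J)\epsilon_k.
\end{align}
Our main result is that, for any choice of steady states $\rho_s$, as $L\to\infty$,
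\begin{gather}
\big\|\rho_s-|\alpha\rangle\langle\alpha|\big\|_1\to0, \label{eq:thm1}\\
\sum_l\av{\sigma^z_l}^2-\sum_k(2\Real\alpha_k)^2\to0. \label{eq:thm2}
\end{gather}
Here and below $\av{\cdot}$ is the expectation in $\rho_s$. In particular, the purity tends to one and the fidelity is $\mathcal F=e^{-\|\alpha\|^2}+o(1)$.

Before proving this, we specialize to independent fields in $[-W,W]$ at fixed $\Lambda$. By Markov's and Hoeffding's inequalities, Eq.~(\ref{eq:hyp}) holds with probability at least $1-C/A^2-o(1)$. By the central limit theorem, any fixed number of the sums $\sum_le_k(l)h_l$ become independent Gaussians of variance $W^2/3$. The modes $k>k_0$ contribute $O(k_0^{-3})$ to the mean of $\|\alpha\|^2$. Hence, in distribution,
\begin{gather}
-\ln\mathcal F\to\mathcal N=\frac{\Lambda^4}{8\pi^4}\sum_{k\ge1}\frac{g_k^2}{k^4},\nonumber\\
\sum_l\av{\sigma^z_l}^2\to\frac{16J^2}{\gamma^2+4J^2}\,\mathcal N, \label{eq:law}
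\end{gather}
with independent standard Gaussians $g_k$. The average of $e^{-\mathcal N}$ is $\prod_k[1+\Lambda^4/(4\pi^4k^4)]^{-1/2}$, and the product formula for the sine turns this into Eq.~(\ref{eq:main}). The limiting law of the variance $L^{-1}\sum_l\av{\sigma^z_l}^2$, the quantity studied in Ref.~\cite{XGP}, has mean
\begin{align}
\frac{8J^2W^2L^3}{135\,(\gamma^2+4J^2)^2}.
\end{align}

Linear spin-wave theory suggests the amplitudes $\alpha_k$. It cannot establish Eq.~(\ref{eq:thm1}), because a jump creates a magnon almost as often as it removes one. Rare cascades therefore reach $m\sim L$, where the disorder might trap the chain. To exclude this, we set $\nu=19/20$ and show that
\begin{align}
\En\equiv\av{E\mu^{\nu-2}}\lesssim L^{-2},\qquad \Mo\equiv\av{\mu^{11/20}}\lesssim1. \label{eq:tight}
\end{align}

From Eqs.~(\ref{eq:span}) and (\ref{eq:hyp}),
\begin{align}
|\langle\xi'|z_h|\xi\rangle|\lesssim L^{-1}\big(E[\xi]^{1/2}\|\xi'\|+E[\xi']^{1/2}\|\xi\|\big). \label{eq:field}
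\end{align}
Stationarity of $\ln\mu$ and Eq.~(\ref{eq:concave}) thus give $\av{E\mu^{-2}}\lesssim L^{-1}\av{E\mu^{-2}}^{1/2}$, that is,
\begin{align}
\av{E\mu^{-2}}\lesssim L^{-2}. \label{eq:apriori}
\end{align}

Next we take $\chi=\mu^{-9/40}$ and use stationarity of $\chi B_d\chi$. By Eq.~(\ref{eq:B}) and $2\|P_lB_d\xi\|=\|V_lB_d\xi\|$, each term on the right of Eq.~(\ref{eq:cut}) has expectation $O(\av{E\chi^2/\mu})$, which is $O(\En)$. The field contributes $\sum_lv_l\av{[V_l,\chi B_d\chi]}$ and its conjugate, which are $O(L^{-1}\sqrt{\En\Mo})$. Also $\av{\chi^2E}\lesssim L^{3/5}\En$. Equation (\ref{eq:key}), applied to $\chi\rho_s\chi$, now gives
\begin{align}
\max_d\av{\chi^2Y_d}\lesssim L\En+\sqrt{\En\Mo}.\nonumber
\end{align}
By Eq.~(\ref{eq:simple}), $\Mo=\av{\chi^2\mu}\le1+L\max_d\av{\chi^2Y_d}$. We conclude that
\begin{align}
\Mo\lesssim1+L^2\En,\qquad \max_d\av{\chi^2Y_d}\lesssim L\En+L^{-1}. \label{eq:closing}
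\end{align}

It remains to bound $\En$. We use stationarity of $f=\mu^\nu$ with a corrector which cancels the leading effect of the field, as in the perturbed test function method \cite{Kushner}:
\begin{align}
Z=\im[f,z_u]+\{\varphi,z_{u'}\},\qquad \varphi=\nu\mu^{\nu-1}/4.
\end{align}
The real functions $u,u'$ have zero mean and differences $u_{l+1}-u_l=\tau v_l$ and $u'_{l+1}-u'_l=\tau'v_l$, where $\tau'-\im\tau=-\im/(\gamma-2\im J)$. Their $\ell^2$ norms are $O(1)$, and their sup norms are $O(L^{-1/2})$. Equation (\ref{eq:concave}) and $\av{\Lop^\dagger(f+Z)}=0$ imply
\begin{align}
\En\lesssim\big|\av{\im[z_h,f]+\Lop_0^\dagger Z}\big|+\big|\av{[z_h,Z]}\big|. \label{eq:balance}
\end{align}

We begin with the last term. On the levels within distance two of $m$, $f$ equals a constant plus $\nu\mu^{\nu-1}Q/L$, up to $O(\mu^{\nu-2})$. On the same levels, $\varphi$ is constant up to $O(\mu^{\nu-2})$. These remainders multiply products of $z_h$ with $z_u$ or $z_{u'}$. For $\xi$ on level $m$ we have $E[z_u\xi]\lesssim\mu E[\xi]+L^{-2}\|\xi\|^2$, because $[P_l,z_u]=O(|v_l|)$. By Eq.~(\ref{eq:field}), the remainders contribute $O(L^{-1}\sqrt\En+L^{-2})$.

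The term linear in $Q$ contains
\begin{align}
[z_h,[Q,z_u]]=\sum_{\beta=x,y}\sum_ih_i\sigma_i^\beta\sum_j(u_i-u_j)\sigma^\beta_j.
\end{align}
We insert $h_i=v_i-v_{i-1}$ and sum by parts. Bond $l$ gives $v_l(\sigma^\beta_l-\sigma^\beta_{l+1})$ times an operator of norm $O(L^{1/2})$ on the other spins, plus a term $O(Lv_l^2)$. Multiplying by $\mu^{\nu-1}/L$, the contribution is $O(L^{-3/2}\sqrt{\En\av{\mu^\nu}}+L^{-2})$. Altogether,
\begin{align}
\big|\av{[z_h,Z]}\big|\lesssim L^{-1}\sqrt\En+L^{-2}. \label{eq:second}
\end{align}

We evaluate the first term of Eq.~(\ref{eq:balance}) with Eq.~(\ref{eq:linear}). Both $\Gop\varphi$ and the differences of $\Gop f$ between adjacent levels are $O(\mu^{\nu-3})$. The terms enclosed by $P_l$ are therefore $O(\av{E\mu^{\nu-5/2}})$. By Eq.~(\ref{eq:apriori}), this is at most an arbitrarily small multiple of $\En$ plus $O(L^{-2})$.

For the other terms, let $\mathcal V=\sum_lv_lV_l$. Then $\Lop_0^\dagger z_u=\tau[(\gamma-2\im J)z_h+4\im J\mathcal V^\dagger]$, and similarly for $u'$. Moreover, $\varphi(m)+\varphi(m+1)$ equals $f(m+1)-f(m)$ up to $O(\mu^{\nu-2}+\mu^{\nu-1}m/L)$. Our choice of $\tau,\tau'$ cancels $\im[z_h,f]$, and the block from level $m+1$ to level $m$ reduces to
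\begin{align}
O(\mu^{\nu-2})\,z_h+O(\mu^{\nu-1})\frac mL\,z_h+O(\mu^{\nu-1})\,\mathcal V^\dagger. \label{eq:residual}
\end{align}
The first term contributes $O(L^{-1}\sqrt\En)$ by Eq.~(\ref{eq:field}). For the other two we claim that, for $\xi$ on level $m$ and $\xi'$ on level $m+1$,
\begin{align}
&|\langle\xi'|\mathcal V|\xi\rangle|+\frac mL|\langle\xi|\mathcal V|\xi'\rangle|\nonumber\\
&\quad\lesssim\frac{\ln L}{L^{3/2}}\sum_{\lambda\le L}\ \sum_{\psi=\xi,\xi'}\Big(Y_\lambda+\frac\mu L\Big)[\psi], \label{eq:nonlinear}
\end{align}
where $\lambda$ runs over powers of two.

To prove this, let $V_{ab}=(\sigma^z_a-\sigma^z_b)P_{ab}$, which equals $(\sigma^z_a-\sigma^z_b+\im j^z_{ab})/2$. Extend $v$ to the bonds of the ring as an odd function under reflection, and set $\mathcal V_\lambda=\lambda^{-1}\sum_xv_xV_{x,x+\lambda}$. Then $\mathcal V_1=2\mathcal V$, and
\begin{align}
\mathcal V_\lambda-\mathcal V_{2\lambda}=\frac1{2\lambda}\sum_x\Big[&\tfrac\im2v_xT^z_{x,x+\lambda,x+2\lambda}\nonumber\\
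&+(v_{x+\lambda}-v_x)V_{x+\lambda,x+2\lambda}\Big].\nonumber
\end{align}
We telescope up to the largest $\lambda\le L$. The triangles obey the claimed bound, because $\bT=\Pi\bT\Pi$ and $|v_x|\lesssim L^{-3/2}\ln L$. All other terms, including the final $\mathcal V_\lambda$, are sums of $V_{x,x+\lambda}$ with coefficients $O(L^{-2}\lambda^{-1/2}\ln L)$.

By Eq.~(\ref{eq:WE}), the lowering part of $V_{ab}^\dagger$ is $\kappa P_{ab}(\sigma^+_a-\sigma^+_b)$, which acts only on two down spins. With $n_a$ the projector on a down spin, we get
\begin{align}
|\langle\xi'|V_{ab}|\xi\rangle|&\le2\|P_{ab}\xi\|\,\|n_a\xi'\|,\nonumber\\
|\langle\xi|V_{ab}|\xi'\rangle|&\le2\|P_{ab}\xi'\|\,\|\xi\|.\nonumber
\end{align}
Cauchy-Schwarz and $\sum_an_a\xi'=(m+1)\xi'$ now give Eq.~(\ref{eq:nonlinear}).

Since $\mu^{\nu-1}\lesssim L^{2/5}\chi^2$, Eqs.~(\ref{eq:closing}) and (\ref{eq:nonlinear}) bound the last two terms of Eq.~(\ref{eq:residual}) by $CL^{-1/10}(\En+L^{-2})\ln^2L$. For large $L$, Eq.~(\ref{eq:balance}) therefore becomes $\En\lesssim L^{-1}\sqrt\En+L^{-2}$. This proves Eq.~(\ref{eq:tight}).

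We can now identify the steady state. We first show that the states $\rho_s$ form a precompact family in the trace norm on the Fock space of the modes $k\ge1$. On the ring,
\begin{align}
\sum_x\|(\sigma^+_x-\sigma^+_{x+d})\xi\|^2=4\sum_k\Big(1-\cos\frac{\pi kd}L\Big)\|\hat b_k\xi\|^2.\nonumber
\end{align}
The left side is at most $2\sum_x(P_{x,x+d}+n_xn_{x+d})[\xi]$. Averaging over $d\le L/k_0$ gives, for $\xi$ on levels $m\le M$,
\begin{align}
\sum_{k\ge k_0}\|\hat b_k\xi\|^2\lesssim\frac{L^2}{k_0^2}E[\xi]+\frac{M^2k_0}{L}\|\xi\|^2.
\end{align}
With Eq.~(\ref{eq:tight}), all but an arbitrarily small weight therefore lies in a fixed subspace of finite dimension. Equation (\ref{eq:hyp}) also gives $\sum_{k\ge k_0}|\alpha_k|^2\lesssim k_0^{-2}$. We may thus pass to a subsequence along which both $\rho_s$ and $\alpha$ converge, and it suffices to show that the limit is the corresponding coherent state.

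We regard $\rho_s$ as a state on highest-weight vectors in the full spin space. On this space, $m$ now denotes the number of down spins. Let $\tilde\Lop$ be obtained from $\Lop$ by replacing $V_l$ with $\tilde V_l=(\sigma^x_l-\sigma^x_{l+1})P_l$, and $z_h$ with $x_h=\sum_lh_l\sigma^x_l$. By Eq.~(\ref{eq:WE}), the two sets of operators differ by factors $\kappa$ and by the projection on highest-weight vectors.

Fix $M$, and consider levels $m=O(M)$. There $\kappa=1+O(1/L)$. The component of a vector $\psi$ orthogonal to the highest-weight space has norm $O(L^{-1/2})\|S^+\psi\|$, where $S^+=\sum_l\sigma^+_l$. For a highest-weight vector $\xi$, we have $\|S^+\tilde V_l\xi\|\lesssim\|P_l\xi\|$ and $S^+x_h\xi=-2\sum_lh_ln_l\xi$. As $|h_l|\lesssim L^{-2}\ln L$,
\begin{align}
\|(V_l-\tilde V_l)\xi\|&\le C_ML^{-1/2}\|P_l\xi\|,\nonumber\\
\|(z_h-x_h)\xi\|&\le C_M\|\xi\|L^{-5/2}\ln L.\nonumber
\end{align}
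Together with Eq.~(\ref{eq:tight}), stationarity under $\Lop$ then gives $\av{\tilde\Lop^\dagger B}=o(L^{-2})$ for every bounded $B$ supported on $m\le2M$.

We choose $B=\chi O\chi$. Now $\chi$ is a smooth function of $m/M$, equal to one for $m\le M$ and to zero for $m\ge2M$, and
\begin{align}
O=e^{\hat b^\dagger}e^{-\hat b},\qquad \hat b=\sum_{k\le k_0}\zeta_k\hat b_k\equiv\sum_l\theta_l\sigma^+_l,
\end{align}
with $k_0$ fixed and $\zeta$ bounded. We have $\theta_l=O(L^{-1/2})$ and $\theta_l-\theta_{l+1}=O(L^{-3/2})$. The operator $O$ is the product of the factors $(1+\theta_l^*\sigma_l^-)(1-\theta_l\sigma^+_l)$, each of norm $1+O(|\theta_l|^2)$, and so it is bounded. If $\theta_l=\theta_{l+1}$, its two factors on bond $l$ commute with $P_l$ and equal $1+O(\theta_l)$. Hence, uniformly in $M$,
\begin{align}
\sum_l\|[\tilde V_l,O]\xi\|^2\lesssim L^{-2}\|\xi\|^2+L^{-1}E[\xi], \label{eq:commO}
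\end{align}
and likewise for $O^\dagger$.

Equation (\ref{eq:cut}) holds for the clean part of $\tilde\Lop$, with $\Gop\chi$ equal to half the second difference of $\chi$. We apply it to the Hermitian and anti-Hermitian parts of $O$, and we write $x_h=\sum_lv_l(\tilde V_l+\tilde V_l^\dagger)$ in $[x_h,\chi]$. By Eq.~(\ref{eq:tight}), the expectation of $E/M^2$ on the levels $m\le2M+1$ is $O(M^{-\nu}L^{-2})$. Cauchy-Schwarz and Eq.~(\ref{eq:commO}) then give
\begin{align}
L^2\big|\av{\chi(\tilde\Lop^\dagger O)\chi}\big|\lesssim M^{-\nu/2}+o(1), \label{eq:almost}
\end{align}
where $o(1)$ refers to $L\to\infty$ at fixed $M$.

To evaluate the left side, let $\xi$ purify $\chi\rho_s\chi$, and set $O_\pm=e^{\pm\hat b}$ and $G=(4\im J-2\gamma)E-\im x_h$. Then
\begin{align}
&(\tilde\Lop^\dagger O)[\xi]=\langle[O_+,G]\xi|O_-\xi\rangle+\langle O_+\xi|[O_-,G]\xi\rangle\nonumber\\
&+\gamma\sum_l\Big(\langle O_+\tilde V_l\xi|O_-\tilde V_l\xi\rangle-\langle\tilde V_lO_+\xi|\tilde V_lO_-\xi\rangle\Big). \label{eq:leibniz}
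\end{align}
On $m\le2M$ the operators $O_\pm$ are polynomials in $\hat b$. We use the norm $\|\psi\|_*^2=\|\psi\|^2+L^2E[\psi]$, in which $\xi$ is bounded. On levels $m=O(M)$, both $\hat b$ and $\hat b^\dagger$ are bounded in this norm, because $[P_l,\hat b]=O(L^{-3/2})$. Since $\tilde V_l$ and $\hat b$ both annihilate two up spins on bond $l$,
\begin{align}
\|[\hat b,\tilde V_l]\psi\|\lesssim L^{-1/2}\|P_l\psi\|+L^{-3/2}\|(n_l+n_{l+1})\psi\|.\nonumber
\end{align}
The squares add up to at most $C_ML^{-3}\|\psi\|_*^2$, so the second line of Eq.~(\ref{eq:leibniz}) is $O(L^{-5/2})$. For the first line, a direct computation gives
\begin{align}
[\hat b,G]={}&-\sum_k\zeta_k\Gamma_k(\hat b_k-\alpha_k)+2\im\sum_l\theta_lh_ln_l\nonumber\\
&+(2\gamma-4\im J)\sum_l(\theta_l-\theta_{l+1})P_l(\sigma^+_l-\sigma^+_{l+1}).\nonumber
\end{align}
The last sum acts only on adjacent down spins. The matrix elements of the last two sums between $\psi'$ and $\psi$ are therefore at most $C_M\|\psi'\|_*\|\psi\|L^{-5/2}\ln L$. Only the first sum survives at order $L^{-2}$.

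Consider the function
\begin{align}
\Phi(\zeta)=O[\xi]\,\exp\Big(\sum_k\zeta_k\alpha_k-{\rm c.c.}\Big)
\end{align}
along the flow $\zeta_k(t)=\zeta_ke^{-\Gamma_kt}$. We have just shown that $d\Phi/dt$ equals $(\tilde\Lop^\dagger O)[\xi]$ times a phase, up to $o(L^{-2})$. Integrating Eq.~(\ref{eq:almost}),
\begin{align}
|\Phi(\zeta)-\Phi(\zeta(TL^2))|\lesssim T\big[M^{-\nu/2}+o(1)\big].
\end{align}
We let $L\to\infty$, then $M\to\infty$, and then $T\to\infty$. After the first two limits, $\Phi$ is the normally ordered characteristic function of the limiting state, displaced by $-\alpha$. It is continuous and equals one at $\zeta=0$, while $|\zeta(TL^2)|\le|\zeta|e^{-4\gamma T}$. Hence $\Phi$ is identically one, which characterizes the vacuum. This proves Eq.~(\ref{eq:thm1}).

Finally, the Fourier components of the magnetization are $2\Real\av{\kappa\hat b_k}$. The levels above $M$ contribute to this sequence an $\ell^2$ norm of at most $C\av{\sqrt\mu\,1_{m\ge M}}$, which is $O(M^{-1/20})$ by Eq.~(\ref{eq:tight}). The contribution of the lower levels converges in $\ell^2$ by Eq.~(\ref{eq:thm1}). Letting $M\to\infty$ proves Eq.~(\ref{eq:thm2}).

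{\it Conclusions.} We have determined how a dissipatively prepared Dicke state responds to static disorder in the presence of Heisenberg exchange. The crossover occurs at $W\sim\sqrt{\gamma^2+4J^2}/L^2$. Across it the averaged fidelity falls from one to zero according to Eq.~(\ref{eq:main}), while the steady state remains asymptotically pure. The loss of fidelity is thus a coherent deformation of the longest spin waves. The result holds for every $J/\gamma$, including the value $10$ used in Ref.~\cite{XGP}.

Our analysis is restricted to the isotropic point and to $W=O(L^{-2})$, and it gives no rate of convergence. It does not address the localization signatures found at strong disorder. It remains open to find the disorder strength at which purity and long-range order are lost, and to decide whether the relaxation exponent $12/5$ can be lowered to $2$.

\end{document}
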